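\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title[Multilinear Lie polynomials]{Multilinear Lie polynomials are surjective on simple Lie algebras of large rank}
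\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 17B01, 17B20, 16R99}
\keywords{Multilinear Lie polynomial, orthogonal Lie algebra, symplectic Lie algebra, L'vov-Kaplansky conjecture.}

\begin{document}

\begin{abstract}
A nonzero multilinear Lie polynomial is surjective on all but finitely many finite-dimensional complex simple Lie algebras. Type $A$ follows from a recent theorem of Vitas. We treat types $B$, $C$, and $D$, over every field of characteristic not $2$ and for every Lie polynomial that is linear in one of its variables. Over infinite fields the required rank is linear in the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $F$. A {\em Lie polynomial} is an element $f=f(X_1,\dots,X_n)$ of a free Lie algebra over $F$. We write
$$f(\g)=\{f(a_1,\dots,a_n)\mid a_1,\dots,a_n\in\g\}$$
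and call $f$ {\em surjective on $\g$} when this set is all of $\g$. We call $f$ {\em linear in $X_i$} if it is a linear combination of Lie monomials that contain $X_i$ exactly once, and {\em multilinear} if it is linear in each of its variables.

The L'vov-Kaplansky conjecture predicts that the values of a multilinear associative polynomial on a matrix algebra form a vector space. Its counterpart for Lie algebras is the problem of deciding when a multilinear Lie polynomial is surjective on a simple Lie algebra. The surveys \cite{KBKP, KBMRY} describe this circle of questions and its parallels with word maps on simple groups. For the bracket $[X_1,X_2]$ on a complex simple Lie algebra, surjectivity is a classical result \cite{Br}. Bandman, Gordeev, Kunyavski\u{\i}, and Plotkin \cite{BGKP} extended it to linear combinations of Engel polynomials. They also proved that a Lie polynomial which is not an identity of $\fsl_2$ has a dense image in every Chevalley algebra, in characteristic not $2$. Images on $\fsl_2$ are studied in \cite{KBMR}. Multilinear Lie polynomials of degree at most four were treated by \v{S}penko \cite{Sp} on $\fsl_n$, and by Anzis, Emrich, and Valiveti \cite{AEV} on $\mathfrak{su}(n)$ and $\fso(n)$.

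Every finite-dimensional Lie algebra satisfies nonzero multilinear identities, so a statement about all nonzero polynomials has to be asymptotic in $\g$. Very recently, Vitas \cite{V} proved the L'vov-Kaplansky conjecture for complex matrices whose size is large compared with the degree. This settles the asymptotic problem for the algebras $\fsl_n(\C)$. We settle it for the remaining three series, and so obtain the following theorem.

\begin{theorem}\label{t}
For every $m\ge1$ there is an integer $R(m)$ such that every nonzero multilinear Lie polynomial of degree $m$ over $\C$ is surjective on every finite-dimensional complex simple Lie algebra of rank at least $R(m)$.
\end{theorem}

For orthogonal and symplectic Lie algebras we prove a stronger statement, Theorem \ref{mt}. It allows any field of characteristic not $2$ and any nondegenerate form, it comes with small bounds, and it needs linearity in only one variable.

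\begin{examples}
1. Multilinear Lie polynomials are linear in one variable. They include many identities of $\fsl_2$, such as
$$\sum_{\sigma\in S_4}{\rm sgn}(\sigma)\,[X_{\sigma(1)},[X_{\sigma(2)},[X_{\sigma(3)},[X_{\sigma(4)},Y]]]].$$

2. The Engel polynomials $(\ad X)^j(Y)$ and their linear combinations are linear in $Y$.

3. The part of degree one in $Y$ of $g(X_1+Y,X_2,\dots,X_n)$ is linear in $Y$ for every Lie polynomial $g$.
\end{examples}

Here are two special cases of Theorem \ref{mt}.

\begin{corollary}\label{cinf}
A nonzero multilinear Lie polynomial of degree $m\ge2$ over $\C$ is surjective on the complex simple Lie algebras of types $B_r$ and $D_r$ for $r\ge m+1$, and of type $C_r$ for $r\ge 2m-1$. If its coefficients are real, then it is surjective on $\fso(p,q)$ whenever $p+q\ge 2m+2$.
\end{corollary}

\begin{corollary}\label{cfin}
There is an absolute constant $C$ with the following property. If $q$ is odd, then every nonzero multilinear Lie polynomial of degree $m\ge2$ over $\mathbb F_q$ is surjective on every orthogonal or symplectic Lie algebra over $\mathbb F_q$ of rank at least $Cm\log m$.
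\end{corollary}

As in \cite{Br, BGKP, V}, we fix all variables but one and solve a linear equation in the last. In Section \ref{s2} we place the given element in a subspace on which this equation can be made nonsingular. In the orthogonal case, nonsingularity follows from Amitsur's theorem on generic matrices. In the symplectic case one has to show that an arbitrary nonzero associative polynomial takes invertible values on the symmetric square of the natural $\fgl_n$-module. This is the heart of the proof, and it occupies Section \ref{s3}. Section \ref{s4} deals with finite fields, and Section \ref{s5} puts the pieces together.

\section{Skew-adjoint operators}\label{s2}

From now on, $F$ is a field of characteristic not $2$ and $K$ is its algebraic closure.

Let $f=f(X_1,\dots,X_k,Y)$ be a nonzero Lie polynomial of degree $m$ that is linear in $Y$. Up to sign, each of its monomials has the form $\ad(g_1)\cdots\ad(g_s)(Y)$, where the $g_j$ are Lie monomials in the $X_i$. Since $\ad$ is a Lie homomorphism,
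\begin{equation}\label{phi}
f=\varphi(\ad X_1,\dots,\ad X_k)(Y)
\end{equation}
for a nonzero element $\varphi$, of degree less than $m$, of the free associative algebra $F\langle X_1,\dots,X_k\rangle$.

Let $\h$ be a Lie algebra, let $M$ be an $\h$-module, and let $a=(a_1,\dots,a_k)\in\h^k$. We denote by $\varphi_M(a)$ the operator on $M$ obtained from $\varphi$ by substituting the action of $a_i$ for $X_i$.

\begin{remark}\label{rem}
Suppose that $\h$ is a subalgebra of $\g$ and $\p$ is an $\h$-submodule of $\g$. By \eqref{phi}, $f(a,y)=\varphi_\p(a)y$ for $a\in\h^k$ and $y\in\p$. Consequently, if $\varphi_\p(a)$ is invertible for some $a\in\h^k$, then $\p\subseteq f(\g)$.
\end{remark}

Let $V$ be a finite-dimensional vector space over $F$ with a nondegenerate bilinear form $\beta$ such that $\beta(y,x)=\varepsilon\beta(x,y)$, where $\varepsilon=\pm1$. The operators $A$ with $\beta(Ax,y)=-\beta(x,Ay)$ are called {\em skew-adjoint}. They form the Lie algebra $\fso(V)$ if $\varepsilon=1$, and $\fsp(V)$ if $\varepsilon=-1$.

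The next lemma is the Lie algebra version of a theorem of Wonenburger \cite{W}; compare \cite[Chapter 4]{MVW}. We include a proof, because we need it over arbitrary fields and with control of the eigenspaces.

\begin{lemma}\label{inv}
For every skew-adjoint $A$ there is a linear map $\tau\colon V\to V$ such that
$$\tau^2=1,\qquad \tau A=-A\tau,\qquad \beta(\tau x,\tau y)=\varepsilon\beta(x,y),$$
and the dimensions of $\ker(\tau-1)$ and $\ker(\tau+1)$ differ by at most one.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $V$ is an orthogonal sum of two nonzero $A$-stable subspaces, with corresponding maps $\tau'$ and $\tau''$, then one of $\tau'\oplus\tau''$ and $\tau'\oplus(-\tau'')$ works. So we may assume that $V$ is its only nonzero nondegenerate $A$-stable subspace. The primary components of the self-adjoint operator $A^2$ are $A$-stable and mutually orthogonal. Hence the minimal polynomial of $A^2$ is $\pi^s$ for some irreducible $\pi\in F[t]$.

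Suppose first that $V$ is cyclic, $V=F[A]v$. The operator $A$ and its adjoint $-A$ have the same minimal polynomial, so $\tau(g(A)v)=g(-A)v$ is well defined. We have
$$\beta(g(-A)v,h(-A)v)=\beta(v,g(A)h(-A)v)=\beta(h(A)v,g(A)v),$$
and $\tau$ acts on the basis $v,Av,A^2v,\dots$ with alternating signs. Thus $\tau$ is as required.

Suppose next that $\pi\ne t$. We show that $V$ is cyclic. Put $\delta=0$ if $\varepsilon=1$, and $\delta=1$ otherwise. The form $\beta(x,A^\delta\pi(A^2)^{s-1}y)$ is symmetric and nonzero, so it is nonzero at some pair $(v,v)$. Consider the ideal
$$I=\{g\in F[t]\mid g(A)v\perp F[A]v\}.$$
It contains $\pi(t^2)^s$ but not $\pi(t^2)^{s-1}$. It is stable under $t\mapsto-t$, since $\beta(v,g(A)v)=\varepsilon\beta(v,g(-A)v)$ for all $g$. Its monic generator has a nonzero constant term and is therefore an even polynomial, so it equals $\pi(t^2)^s$. This means that $F[A]v$ is nondegenerate, and hence $V=F[A]v$.

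It remains to consider the case where $A^r=0\ne A^{r-1}$ for some $r\ge1$. The form $b(x,y)=\beta(x,A^{r-1}y)$ is nonzero and satisfies $b(y,x)=\varepsilon(-1)^{r-1}b(x,y)$. If it is symmetric, choose $v$ with $b(v,v)\ne0$. The Gram matrix of $v,Av,\dots,A^{r-1}v$ is then antitriangular and nonsingular, so $V$ is again cyclic.

Assume therefore that $\varepsilon(-1)^{r-1}=-1$. Regard $V$ as a module over $R=F[t]/(t^r)$, write $\bar g(t)=g(-t)$, and set
$$h(x,y)=\sum_{j=0}^{r-1}\beta(x,A^jy)\,t^{r-1-j}\in R.$$
Then $h(x,gy)=g\,h(x,y)$ and $h(y,x)=-\overline{h(x,y)}$. As $b\neq0$, there are $v,w$ for which $h(v,w)$ is a unit. The element $c=h(v,v)$ satisfies $\bar c=-c$, so $c\in tR$. For $g=-c/(2h(v,w))$ we get
$$h(v+gw,v+gw)=\bar gg\,h(w,w)\in c^2R,$$
and $h(v+gw,w)$ is still a unit. After finitely many such steps we have $h(v,v)=0$. Multiply $w$ by a unit so that $h(v,w)=1$, and then replace $w$ by $w+\frac12h(w,w)v$, so that also $h(w,w)=0$.

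Now $F[A]v$ and $F[A]w$ are totally isotropic, and $\beta(A^iv,A^jw)$ equals $(-1)^i$ if $i+j=r-1$ and zero otherwise. The vectors $A^iv$, $A^iw$, $0\le i<r$, thus form a basis of a nondegenerate subspace, which must be $V$. The map given by $\tau(A^iv)=(-1)^iA^iv$ and $\tau(A^iw)=(-1)^{i+1}A^iw$ has all the required properties.
\end{proof}

\begin{proposition}\label{psp}
Let $\varepsilon=-1$, $\dim V=2n$, and $A\in\fsp(V)$. There are a subalgebra $\h\cong\fgl(U)$ of $\fsp(V)$, where $\dim U=n$, and an $\h$-submodule $\p\cong S^2U\oplus S^2U^*$ of $\fsp(V)$ that contains $A$.
\end{proposition}

\begin{proof}
The two eigenspaces of the map $\tau$ from Lemma \ref{inv} are totally isotropic. Calling one of them $U$, we may identify the other with $U^*$. Sending $xy$ to $\beta(x,\cdot)y+\beta(y,\cdot)x$ gives an isomorphism of $\fsp(V)$-modules $S^2V\to\fsp(V)$, and hence
$$\fsp(V)=\fgl(U)\oplus S^2U\oplus S^2U^*.$$
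The first summand commutes with $\tau$, and the other two anticommute with $\tau$. So $A$ lies in the sum of the last two.
\end{proof}

\begin{proposition}\label{pso}
Let $\varepsilon=1$, $\dim V=N\ge6$, and $A\in\fso(V)$. There are mutually orthogonal nondegenerate subspaces $W_1,W_2\subseteq V$ and an $(\fso(W_1)\oplus\fso(W_2))$-submodule $\p$ of $\fso(V)$ that contains $A$ and is isomorphic to a direct sum of $W_1\otimes W_2$ and copies of $W_1$ and $W_2$. They can be chosen to satisfy either one of the following conditions.
\begin{enumerate}
\item[(a)] Each $\dim W_i$ is even and at least $\lfloor N/2\rfloor-1$.
\item[(b)] Provided that $F$ is finite and $N\ge14$, each $W_i$ is hyperbolic and $\lfloor N/2\rfloor-2\le\dim W_i\le\lceil N/2\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_1,V_2$ be the eigenspaces of $\tau$. They are orthogonal to each other and have dimensions $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Identify $\Lambda^2V$ with $\fso(V)$ by sending $x\wedge y$ to $\beta(x,\cdot)y-\beta(y,\cdot)x$. Since $A$ anticommutes with $\tau$, it lies in $V_1\wedge V_2\cong V_1\otimes V_2$. Suppose that we have orthogonal decompositions $V_i=W_i\perp Z_i$ with $\beta(AZ_1,Z_2)=0$. Then the component of $A$ in $Z_1\otimes Z_2$ vanishes, and we can take
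$$\p=(W_1\otimes W_2)\oplus(W_1\otimes Z_2)\oplus(Z_1\otimes W_2).$$

For (a), let $Z_i=0$ if $\dim V_i$ is even, and let $Z_i$ be a nonisotropic line otherwise. We choose $Z_1$ first. The subspace $V_2'=V_2\cap(AZ_1)^\perp$ has codimension at most one in $V_2$, and $\dim V_2\ge3$. So $V_2'$ is not totally isotropic, and $Z_2$ can be chosen inside it.

For (b), let $V_1=W_1\perp Z_1$ be a Witt decomposition, so that $\dim Z_1\le2$. Now $V_2'$ has codimension at most two in $V_2$, and so it contains a nondegenerate subspace of dimension at least $\dim V_2-4\ge3$. Nondegenerate quadratic spaces over $F$ are classified by their dimension and discriminant. Hence $V_2'$ contains an isometric copy $Z_2$ of the anisotropic part of $V_2$. By Witt cancellation, its orthogonal complement $W_2$ in $V_2$ is hyperbolic.
\end{proof}

\section{A determinant on the symmetric square}\label{s3}

In this section we work over $K$. A property holds for {\em generic} $a$ if it holds on a nonempty Zariski open set. The algebra $M_n(K)$ satisfies no identity of degree less than $2n$, and by Amitsur's theorem every nonzero element of the ring of generic $n\times n$ matrices has a nonzero determinant; see \cite[Sections 1.4 and 3.2]{R}. Thus, for $\varphi\in K\langle X_1,\dots,X_k\rangle$,
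\begin{equation}\label{am}
\varphi\ne0,\ \deg\varphi<2n\ \Longrightarrow\ \varphi(a)\text{ is invertible for generic }a\in M_n(K)^k.
\end{equation}
We want a similar statement for the $\fgl(U)$-module $S^2U$, where $U=K^n$. Recall that the action is given by $a(xy)=(ax)y+x(ay)$.

\begin{example}
Let $\varphi=X_1X_2-X_2X_1$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $[a_1,a_2]$. The eigenvalues of $\varphi_{S^2U}(a)$ are $\lambda_i+\lambda_j$, $i\le j$, so this operator is invertible for generic $a$ if $n\ge3$. On $U\otimes U^*$, in contrast, the corresponding operator always has a kernel of dimension at least $n$.
\end{example}

Given $\varphi$, we set
$$c(n)=\min\left\{\dim\ker\varphi_{S^2U}(a)\,\middle\vert\, a\in M_n(K)^k\right\}.$$
The minimum is attained for generic $a$. We will see that $c(n)$ cannot be small unless it is zero, and that it grows too slowly to remain nonzero. The first of these facts is where $S^2U$ differs from $U\otimes U^*$. It follows from the familiar device of looking at the action of scalar matrices.

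\begin{lemma}\label{div}
The number $2c(n)$ is divisible by $n$.
\end{lemma}

\begin{proof}
Put $c=c(n)$, and let $R$ be the ring of polynomial functions on $M_n(K)^k$. Viewed as a matrix over the fraction field of $R$, the operator $\varphi_{S^2U}(a)$ has a kernel of dimension $c$. Since $R$ is a unique factorization domain, the $c$th exterior power of this kernel is spanned by a polynomial map
$$s\colon M_n(K)^k\to\Lambda^c(S^2U)$$
whose coordinates have no common factor, and $s$ is unique up to a nonzero scalar. For $g\in{\rm GL}(U)$, the map $a\mapsto g\cdot s(g^{-1}ag)$ has the same two properties, so it equals $\chi(g)s$ for some $\chi(g)\in K^*$. The function $\chi$ is an algebraic character of ${\rm GL}(U)$, and hence $\chi=\det^j$ for some $j\in\Z$. Taking $g=\lambda1$ gives $\lambda^{2c}=\lambda^{nj}$ for all $\lambda\in K^*$. Thus $2c=nj$.
\end{proof}

\begin{definition}
A nonzero homogeneous polynomial is {\em indecomposable} if it is not a product of two homogeneous polynomials of positive degree. If $\varphi$ is homogeneous of degree at least $2$, we write
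$$\varphi=\sum_{i,j=1}^kX_i\varphi_{ij}X_j,$$
and for $a\in M_n(K)^k$ we let $H(a)$ be the $kn\times kn$ block matrix $(\varphi_{ij}(a))_{i,j}$.
\end{definition}

\begin{lemma}\label{border}
Let $\varphi\ne0$ be homogeneous of degree $d$, where $2\le d<2n$. Then $c(n+1)\le c(n)+1$. If $\rank H(a)>n$ for some $a\in M_n(K)^k$, then $c(n+1)\le c(n)$.
\end{lemma}

\begin{proof}
Take a generic $a\in M_n(K)^k$. Then $P=\varphi(a)$ is invertible by \eqref{am}, the kernel of $\varphi_{S^2U}(a)$ has dimension $c(n)$, and $H(a)$ has the largest possible rank. Let $U'=U\oplus Ke$. For columns $u_i$, rows $w_i$, and a scalar variable $z$, put
$$b_i=\begin{pmatrix}a_i&zu_i\\ zw_i&0\end{pmatrix}.$$
Write $T=\varphi_{S^2U'}(b)$ as a block matrix $(T_{\mu\nu})_{\mu,\nu=0}^2$ with respect to
$$S^2U'=S^2U\oplus Ue\oplus Ke^2.$$
Each passage between adjacent summands contributes a factor $z$, so $T_{\mu\nu}=O(z^{|\mu-\nu|})$. At $z=0$ the matrix $T$ is block diagonal with blocks $\varphi_{S^2U}(a)$, $P$, and $0$. This proves the first assertion.

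For the second, we compute that
$$\varphi(b)=\begin{pmatrix}P+O(z^2)&zp+O(z^3)\\ zq+O(z^3)&z^2r+O(z^4)\end{pmatrix},$$
where
$$p=\sum_{i,j}a_i\varphi_{ij}(a)u_j,\qquad q=\sum_{i,j}w_i\varphi_{ij}(a)a_j,\qquad r=\sum_{i,j}w_i\varphi_{ij}(a)u_j.$$
A word in the $b_i$ acts on a product $xy\in S^2U'$ as the sum, over all ways of splitting the word into two complementary subsequences, of the first subsequence applied to $x$ times the second applied to $y$. A nonempty word sends $e$ to a vector whose $U$-component is $O(z)$ and whose $e$-component is $O(z^2)$. Any word sends $x\in U$ to a vector whose $e$-component is $O(z)$. Therefore, for $x\in U$, the $e^2$-component of $T(xe)-(\varphi(b)x)e$ is $O(z^3)$. Likewise, the components of $T(e^2)-2(\varphi(b)e)e$ in $Ue$ and $Ke^2$ are $O(z^3)$ and $O(z^4)$, respectively. That is,
$$T_{21}=zq+O(z^3),\qquad T_{12}=2zp+O(z^3),\qquad T_{22}=2z^2r+O(z^4).$$

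We can delete $c(n)$ rows and $c(n)$ columns from $\varphi_{S^2U}(a)$ so that the remaining matrix $Q$ is invertible. Delete the same rows and columns from $T$, divide the last row by $z$, divide the last column by $z$, and set $z=0$. The result is
$$\begin{pmatrix}Q&0&0\\0&P&2p\\0&q&2r\end{pmatrix},$$
whose determinant is $2\det Q\det P\cdot(r-qP^{-1}p)$. If this is nonzero, then $\dim\ker T\le c(n)$ for all but finitely many $z$, and we are done.

Let $u$ be the block column formed by the $u_j$, and $w$ the block row formed by the $w_i$. Let $a_{\rm col}$ and $a_{\rm row}$ be the block column and the block row formed by the $a_i$. Then
$$r-qP^{-1}p=w\left(H(a)-H(a)\,a_{\rm col}\,P^{-1}a_{\rm row}\,H(a)\right)u.$$
The matrix being subtracted has rank at most $n$. Hence, if $\rank H(a)>n$, this expression is nonzero for suitable $u$ and $w$.
\end{proof}

The rank condition fails when $\varphi$ is a product of two homogeneous polynomials of positive degree. The next lemma shows that this is the only obstruction, already in size $2d$.

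\begin{lemma}\label{rank}
Let $\varphi$ be indecomposable of degree $d\ge2$. Then $\rank H(a)\ge3d$ for some $a\in M_{2d}(K)^k$.
\end{lemma}

\begin{proof}
For $1\le t\le d-1$, write $\varphi=\sum_w\varphi_ww$, where $w$ runs over the words of length $d-t$, and let $P_t$ be the span of the polynomials $\varphi_w$. As $\varphi$ is indecomposable, $\dim P_t\ge2$. If $t\ge2$ and $g=\sum_jg_jX_j\in P_t$, then $g_j\in P_{t-1}$, and the polynomials $g_j$ that arise in this way span $P_{t-1}$.

Let $e_1,\dots,e_k$ be the standard basis of $K^k$, and let $Z=(Z^{(2)},\dots,Z^{(t)})$, where each $Z^{(s)}$ is a $k$-tuple of $2\times2$ matrices. To every homogeneous $g$ of degree $t$ we attach a linear map $C_Z(g)\colon K^2\to K^k\otimes K^2$, depending linearly on $g$, by
$$C_Z(X_{i_1}X_{i_2}\cdots X_{i_t})v=e_{i_1}\otimes Z^{(2)}_{i_2}\cdots Z^{(t)}_{i_t}v.$$
Let $S_t(Z)$ be the sum of the images of the maps $C_Z(g)$, $g\in P_t$. We claim that
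\begin{equation}\label{three}
\dim S_t(Z)\ge3\quad\text{for generic }Z.
\end{equation}
The condition is open, so it suffices to find one such $Z$. For $t=1$ we have $\dim S_1=2\dim P_1\ge4$.

Let $t\ge2$, assume the claim for $t-1$, and let $Z=(Z^{(2)},\dots,Z^{(t-1)})$. For $g=\sum_jg_jX_j\in P_t$, define
$$L_g\colon(K^2)^k\to K^k\otimes K^2,\qquad L_g(x_1,\dots,x_k)=\sum_jC_Z(g_j)x_j,$$
and put $\mathcal L=\{L_g\mid g\in P_t\}$. The images of the maps in $\mathcal L$ span $S_{t-1}(Z)$. Choose two words $w,w'$ of length $t$ whose coefficients are linearly independent functionals on $P_t$. Let $Z^{(s)}_j$ be the diagonal matrix whose first (resp. second) diagonal entry is $1$ if the $s$th letter of $w$ (resp. $w'$) is $X_j$, and $0$ otherwise. For this $Z$, the coefficients of $w$ and $w'$ in $g$ occur among the matrix entries of $L_g$, so $\dim\mathcal L\ge2$. This too is an open condition. We may therefore fix a $Z$ such that
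$$\dim\mathcal L\ge2\quad\text{and}\quad\dim S_{t-1}(Z)\ge3.$$

There is an $x\in(K^2)^k$ with $\dim\mathcal Lx\ge2$. Indeed, suppose not. If some $L\in\mathcal L$ has rank at least two, then every $L'\in\mathcal L$, being pointwise proportional to $L$, is a scalar multiple of $L$, contrary to $\dim\mathcal L\ge2$. Otherwise $\mathcal L$ contains two maps of rank one with different images, and any $x$ outside their kernels gives a contradiction.

Since the spaces $\mathcal Lx'$ together span $S_{t-1}(Z)$, there is now an $x'$ with $\dim(\mathcal Lx+\mathcal Lx')\ge3$. Let $Z^{(t)}_j$ be the matrix with columns $x_j$ and $x'_j$. Then $S_t(Z,Z^{(t)})=\mathcal Lx+\mathcal Lx'$, which proves \eqref{three}.

The space $P_{d-1}$ is spanned by the polynomials $\sum_iX_i\varphi_{ij}$. Hence $S_{d-1}(Z)$ is the column space of the $2k\times2k$ matrix $H[Z^{(2)},\dots,Z^{(d-1)}]$ obtained from $(\varphi_{ij})$ by evaluating the $s$th letter of each word in the tuple $Z^{(s+1)}$. Take a generic family of tuples $Y^{(s)}\in M_2(K)^k$, $s\in\Z/d\Z$, and put
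$$a_i=\sum_{s\in\Z/d\Z}E_{s,s+1}\otimes Y_i^{(s)}\in M_d(K)\otimes M_2(K),$$
where $E_{s,s'}$ are the matrix units. Up to permutations of rows and columns, $H(a)$ is the direct sum of the $d$ matrices $H[Y^{(s)},\dots,Y^{(s+d-3)}]$. Each of them involves $d-2$ distinct tuples, and so has rank at least $3$ by \eqref{three}.
\end{proof}

Combining the three lemmas, we arrive at the result of this section.

\begin{proposition}\label{sym}
Let $\varphi\in K\langle X_1,\dots,X_k\rangle$ be nonzero and let $n\ge2\deg\varphi+1$. Then $\varphi_{S^2U}(a)$ and $\varphi_{S^2U^*}(a)$ are invertible for generic $a\in M_n(K)^k$.
\end{proposition}

\begin{proof}
Passing from $U$ to $U^*$ amounts to replacing each $a_i$ by minus its transpose, so it is enough to show that $c(n)=0$. If $\psi$ is the nonzero homogeneous component of $\varphi$ of least degree $d$, then $\varphi_{S^2U}(za)=z^d(\psi_{S^2U}(a)+O(z))$. So we may assume that $\varphi$ is homogeneous. A product of generically invertible operators is generically invertible, so we may further assume that $\varphi$ is indecomposable of degree $d$. If $d\le1$, then suitable scalar matrices $a_i$ do the job, because $2\ne0$. Let $d\ge2$.

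By Lemma \ref{div}, $\rho(n)=2c(n)/n$ is an integer for every $n$. Put $n_0=\lfloor d/2\rfloor+1$. Since $c(n_0)\le n_0(n_0+1)/2$, we have $\rho(n_0)\le n_0+1$. For $n\ge n_0$, Lemma \ref{border} gives $(n+1)\rho(n+1)\le n\rho(n)+2$, and hence
$$\rho(n+1)\le\max\{\rho(n)-1,\,2\}.$$
It follows that $\rho(n)\le2$ for all $n\ge2n_0-1$. In particular, $c(2d)\le2d$.

Lemmas \ref{border} and \ref{rank} now give $c(2d+1)\le2d$. But $c(2d+1)$ is divisible by the odd number $2d+1$, so it is zero. Finally, if $n\ge2d+1$ and $c(n)=0$, then $2c(n+1)\le2<n+1$ by Lemma \ref{border}, and so $c(n+1)=0$ by Lemma \ref{div}.
\end{proof}

\section{Finite fields}\label{s4}

A nonempty open set need not have points over a given finite field. We get around this by choosing random matrices over two extension fields and restricting scalars. We use the Schwartz-Zippel lemma \cite{Sch}: if the variables of a nonzero polynomial of degree $D$ are chosen independently and uniformly from finite sets of size at least $Q$, then the polynomial vanishes with probability at most $D/Q$.

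\begin{proposition}\label{fin}
There is an absolute constant $C_0$ with the following property. Let $F=\mathbb F_q$ with $q$ odd, let $m\ge2$, and let $\varphi\in F\langle X_1,\dots,X_k\rangle$ be nonzero of degree less than $m$. Let $U_i=F^{n_i}$, where $C_0m\log m\le n_1\le n_2\le n_1+1$. Then there is an $a\in(\fgl(U_1)\oplus\fgl(U_2))^k$ such that $\varphi_M(a)$ is invertible for each of the modules
\begin{equation}\label{list}
U_i\oplus U_i^*,\qquad S^2U_i\oplus S^2U_i^*,\qquad(U_1\oplus U_1^*)\otimes(U_2\oplus U_2^*).
\end{equation}
\end{proposition}

\begin{proof}
Put $n=n_2$ and $e=\lfloor12\log_3n\rfloor+1$. If $C_0$ is large enough, then $n\ge\max\{16,m\}$ and $n_1\ge2m(2e+1)+e(e-1)$. Every integer that is at least $e(e-1)$ is a nonnegative integer combination of $e$ and $e+1$, so we can write
$$n_i=\nu_ie+\nu_i'(e+1)\quad\text{with }\nu_i,\nu_i'\ge2m.$$
Accordingly, identify $U_i$ with $(\mathbb F_{q^e})^{\nu_i}\oplus(\mathbb F_{q^{e+1}})^{\nu_i'}$. This gives four {\em blocks}, each of the form $E^\nu$ for an extension $E$ of $F$. For each block independently, choose a uniformly random tuple in $M_\nu(E)^k$, and let $a$ be the direct sum of these tuples.

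After extending scalars to $K$, a block $E^\nu$ splits into $[E:F]$ {\em pieces} of dimension $\nu$. The tuples acting on these pieces are the Galois conjugates of the chosen one, so each of them is uniformly distributed in $M_\nu(E)^k$. The same holds for the dual of a block, and we call its summands pieces too. There are at most $4n$ pieces in total. Each module in \eqref{list} becomes a direct sum of modules of the following kinds:
\begin{enumerate}
\item[(i)] $L$ or $S^2L$, where $L$ is a piece;
\item[(ii)] $L\otimes L'$, where $L$ and $L'$ come from two different blocks or their duals;
\item[(iii)] $L\otimes L'$, where $L$ and $L'$ are distinct pieces of one block, or distinct pieces of the dual of one block.
\end{enumerate}
There are at most $16n^2$ such modules. For each of them, the determinant of the action of $\varphi$ is a polynomial of degree at most $mn^2$ in the entries of the tuples acting on $L$ and $L'$.

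In case (i), this polynomial is nonzero by \eqref{am} and Proposition \ref{sym}, since $\nu\ge2m$. In case (ii), we see that it is nonzero by setting the second tuple to zero and using \eqref{am}. In both cases it vanishes with probability at most $mn^2q^{-e}$.

Consider case (iii). After interchanging $L$ and $L'$ if necessary, the two tuples are $b$ and $b'$, where $b$ is uniformly distributed in $M_\nu(E)^k$ and $b'$ is obtained by raising all entries of $b$ to the power $q^s$, with $1\le s\le[E:F]/2$. The determinant is thus a polynomial $\Delta(b)$ of degree at most $mn^2q^s$. Let $\psi$ be the nonzero homogeneous component of $\varphi$ of least degree $d$. Replacing $b$ by $zb$ turns the operators $b_i\otimes1+1\otimes b_i'$ into $z(b_i\otimes1)+O(z^2)$. Hence
$$\Delta(zb)=z^{d\nu^2}\left((\det\psi(b))^\nu+O(z)\right),$$
and $\Delta$ is a nonzero polynomial by \eqref{am}. It vanishes with probability at most $mn^2q^s/|E|\le mn^2q^{-e/2}$.

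Altogether, the probability that one of the determinants vanishes is at most
$$16mn^4q^{-e/2}\le n^6\,3^{-e/2}<1.$$
So some choice of $a$ has the required property.
\end{proof}

\section{Main theorem}\label{s5}

\begin{theorem}\label{mt}
Let $F$ be a field of characteristic not $2$, and let $f$ be a nonzero Lie polynomial over $F$ of degree $m\ge2$ that is linear in one of its variables. Let $V$ be a finite-dimensional vector space over $F$ with a nondegenerate symmetric or alternating bilinear form, and let $\g$ be $\fso(V)$ or $\fsp(V)$, respectively. Then $f(\g)=\g$ in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ is infinite, $\g=\fso(V)$, and $\dim V\ge2m+2$;
\item[(b)] $F$ is infinite, $\g=\fsp(V)$, and $\dim V\ge4m-2$;
\item[(c)] $F$ is finite and $\dim V\ge Cm\log m$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ be as in \eqref{phi}, so that $\varphi\ne0$ and $\deg\varphi\le m-1$. Take $A\in\g$. Proposition \ref{psp} or \ref{pso} provides a subalgebra $\h$ and an $\h$-submodule $\p$ containing $A$. By Remark \ref{rem}, it suffices to find an $a\in\h^k$ such that $\varphi_\p(a)$ is invertible. When $F$ is infinite, $\h^k$ is Zariski dense in $(\h\otimes K)^k$. In cases (a) and (b) it is therefore enough to show, for each summand $M$ of $\p$ separately, that the polynomial $\det\varphi_M(a)$ is not identically zero on $(\h\otimes K)^k$.

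(a) We use Proposition \ref{pso}(a). Here $\h=\fso(W_1)\oplus\fso(W_2)$ and $\dim W_i=2n_i\ge m$. Over $K$, the space $W_i$ becomes hyperbolic, say $W_i\otimes K=U_i\oplus U_i^*$, and $\fgl(U_i)$ is a subalgebra of $\fso(W_i\otimes K)$. As $\deg\varphi<2n_i$, \eqref{am} shows that a generic tuple $b\in\fgl(U_i)^k$ makes $\varphi$ invertible on both $U_i$ and $U_i^*$. This takes care of $M=W_i$. For $M=W_1\otimes W_2$, take such a tuple in the first component of $\h\otimes K$ and zero in the second, as in \cite[Proposition 2.1]{V}. The resulting operator is $\varphi_{W_1\otimes K}(b)\otimes1$, which is invertible.

(b) By Proposition \ref{psp}, $\h=\fgl(U)$ and $\p=S^2U\oplus S^2U^*$, where $\dim U\ge2m-1\ge2\deg\varphi+1$. Proposition \ref{sym} applies.

(c) If $\g=\fsp(V)$, apply Proposition \ref{fin} with $n_1=n_2=\dim U$ and keep the first component of $a$. If $\g=\fso(V)$, use Proposition \ref{pso}(b). Then $W_i=U_i\oplus U_i^*$ already over $F$, and $\fgl(U_1)\oplus\fgl(U_2)\subseteq\h$. The dimensions of $U_1$ and $U_2$ differ by at most one, and they are at least $C_0m\log m$ if $C$ is large enough. Every summand of $\p$ appears in \eqref{list}, so Proposition \ref{fin} yields the required $a$.
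\end{proof}

Corollaries \ref{cinf} and \ref{cfin} are immediate. It remains to deduce the theorem stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t}]
The case $m=1$ is trivial, so let $m\ge2$. Taking $R(m)>8$ excludes the exceptional types, and Corollary \ref{cinf} covers types $B_r$, $C_r$, and $D_r$ for $r\ge2m-1$.

For type $A$ we use \cite[Theorem 1.1]{V}. It provides an integer $N_m$ such that, for $n\ge N_m$, every nonzero multilinear associative polynomial of degree $m$ that is a sum of commutators maps $M_n(\C)^m$ onto $\fsl_n(\C)$. The free Lie algebra embeds in the free associative algebra, so a nonzero multilinear Lie polynomial $f$ of degree $m$ is such a polynomial. Adding scalar matrices to the arguments does not change the value of $f$. Hence $f(\fsl_n(\C))=f(M_n(\C))=\fsl_n(\C)$ for $n\ge N_m$, and we can take $R(m)=\max\{9,\,2m-1,\,N_m\}$.
\end{proof}

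\begin{thebibliography}{99}

\bibitem{AEV} B.~E. Anzis, Z.~M. Emrich, K.~G. Valiveti, On the images of Lie polynomials evaluated on Lie algebras, {\em Linear Algebra Appl.} {\bf 469} (2015), 51--75.

\bibitem{BGKP} T. Bandman, N. Gordeev, B. Kunyavski\u{\i}, E. Plotkin, Equations in simple Lie algebras, {\em J. Algebra} {\bf 355} (2012), 67--79.

\bibitem{Br} G. Brown, On commutators in a simple Lie algebra, {\em Proc. Amer. Math. Soc.} {\bf 14} (1963), 763--767.

\bibitem{KBKP} A. Kanel-Belov, B. Kunyavski\u{\i}, E. Plotkin, Word equations in simple groups and polynomial equations in simple algebras, {\em Vestnik St. Petersburg Univ. Math.} {\bf 46} (2013), 3--13.

\bibitem{KBMR} A. Kanel-Belov, S. Malev, L. Rowen, The images of Lie polynomials evaluated on matrices, {\em Comm. Algebra} {\bf 45} (2017), 4801--4808.

\bibitem{KBMRY} A. Kanel-Belov, S. Malev, L. Rowen, R. Yavich, Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov-Kaplansky conjecture, {\em SIGMA} {\bf 16} (2020), 071.

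\bibitem{MVW} C. M\oe glin, M.-F. Vign\'eras, J.-L. Waldspurger, {\em Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{R} L.~H. Rowen, {\em Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem{Sch} J.~T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, {\em J. Assoc. Comput. Mach.} {\bf 27} (1980), 701--717.

\bibitem{Sp} \v{S}. \v{S}penko, On the image of a noncommutative polynomial, {\em J. Algebra} {\bf 377} (2013), 298--311.

\bibitem{V} D. Vitas, Asymptotic L'vov-Kaplansky conjecture, preprint (2026), arXiv:2612.07291.

\bibitem{W} M.~J. Wonenburger, Transformations which are products of two involutions, {\em J. Math. Mech.} {\bf 16} (1966), 327--338.

\end{thebibliography}

\end{document}
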